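\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{A Direct Proof of Herbert's Formula\\ in Bordism Groups of Immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\imm}{\looparrowright}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\tD}{\widetilde{\Delta}}
\newcommand{\co}{\colon\thinspace}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\maketitle

\begin{abstract}
Eccles and Grant lifted Herbert's multiple point formula to an identity between bordism classes of immersions. We prove their theorem directly. When the $r$-fold self-intersection immersion is pulled back to the total space of the normal bundle, a dimension count separates it into two pieces, and these give the two terms of the formula. The tools are the inverse function theorem and transversality. Self-intersection operations, the Cartan formula and relative bordism groups are not needed.
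\end{abstract}

\section{Introduction}

Let $f\co M^{n-k}\imm N^n$ be a self-transverse immersion of closed manifolds. The points of $N$ with at least $r$ preimages, and the points of $M$ lying over them, are the images of two immersions
\[
\psi_r(f)\co\Delta_r^{n-rk}\imm N,\qquad \mu_r(f)\co\tD_r^{n-rk}\imm M,
\]
whose construction is recalled in \S3. Write $n_r$ and $m_r$ for the mod $2$ cohomology classes dual to these immersions, and $e$ for the Euler class of the normal bundle of $f$. Herbert \cite{He} found the relation between consecutive values of $r$.

\begin{thm}[Herbert]\label{herbert}
The equality $f^*n_r=m_{r+1}+e\cup m_r$ holds in $H^{rk}(M;\Z_2)$ for every $r\geq1$.
\end{thm}

There are several other proofs in ordinary (co)homology. Ronga \cite{Ro} uses a general theorem on clean intersections. Lippner and Sz\H{u}cs \cite{LS} obtain the formula modulo $2$-torsion from a universal immersion. Ekholm and Sz\H{u}cs \cite{ES} count intersections after a push along a generic normal section, and Tanabe \cite{Ta} bases a relative formula on their argument and Herbert's.

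Eccles and Grant \cite[Theorem 5.2]{EG} showed that the formula already holds between bordism classes of immersions with structured normal bundles (see also \cite{EG2}, \cite{Gr}). Their proof has two stages. They first settle the case $r=1$ in a relative bordism group of the normal disc bundle. They then apply the self-intersection operations of Vogel \cite{Vo} and of Koschorke and Sanderson \cite{KS}. For this the operations must be well defined on bordism classes, be natural, vanish on embeddings for $r>1$, obey a Cartan formula, and carry $\mu_2(f)$ to $\mu_{r+1}(f)$.

The purpose of this note is to prove their theorem (Theorem \ref{main} below) in one stage, for all $r$ together. Extend $f$ to a local diffeomorphism $F$ on the total space of its normal bundle, and pull $\psi_r(f)$ back along $F$. The result contains a copy of $\tD_r$. This copy is compact and has full dimension, so it is a union of components, and it yields the Euler class term. The remaining components cross the zero section transversally, exactly in $\mu_{r+1}(f)$. No property of the operations is used, no clean intersection theorem is invoked, and there is no local analysis of a small perturbation.

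The geometric picture belongs to the earlier authors. The closest argument is the double point case \cite[Proposition 5.1]{EG}, which Eccles and Grant base on Herbert's proof, and from which we take the passage to the immersed normal bundle. The division of the intersection into two kinds of point goes back to Herbert and Ronga, and a generic section is used as in \cite{ES}. What we add is the observation that a dimension count gives the splitting for every $r$, normal structures included, with no injectivity condition on $F$. Sections 2 and 3 set up the terms of the formula, and the proof is \S4.1.

\section{Bordism Classes of Immersions}

This section fixes the meaning of sums, pull-backs and products, in agreement with \cite{EG}. Manifolds and maps between them are smooth, and only bordisms and cylinders have boundary.

\subsection{Definitions}

Let $\xi$ be a vector bundle over a paracompact space. A \emph{$\xi$-structure} on an immersion $g\co P\imm Y$ is a bundle map, bijective on fibres, from $\nu(g)=g^*TY/TP$ to $\xi$. A \emph{bordism} between two proper immersions $g_0,g_1$ with $\xi$-structures is a proper immersion $G\co W\imm Y\times I$ with a $\xi$-structure, which meets $Y\times\partial I$ transversally in exactly $\partial W$ and restricts over $Y\times\{j\}$ to $g_j$ with its structure. For closed $Y$, the bordism classes form a commutative monoid $\I(Y;\xi)$ under disjoint union. The class $[g]$ is unchanged by a regular homotopy of $g$ or a homotopy of its structure.

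We use two standard forms of the transversality theorem (see \cite[Chapter 3]{Hi}).
\begin{itemize}
\item[(T1)] A map can be made transverse to a given proper immersion by a small homotopy. The homotopy may be kept fixed on a closed set near which the map is already transverse.
\item[(T2)] A vector bundle over a closed manifold has a section transverse to any finitely many given immersions into its total space. (Take a generic linear combination of finitely many sections which span every fibre.)
\end{itemize}

\subsection{Functoriality}

If a map $h\co Q\to Y$ is transverse to $g\co P\imm Y$, the projection
\[
h^*g\co\{(q,p)\in Q\times P\mid h(q)=g(p)\}\longrightarrow Q
\]
is an immersion, and it is proper when $g$ is. Its tangent space at $(q,p)$ is the kernel of the surjection
\begin{equation}\label{pull}
T_qQ\stackrel{dh}{\longrightarrow}T_{g(p)}Y\longrightarrow\nu(g)_p .
\end{equation}
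This surjection identifies the normal spaces of $h^*g$ and $g$, so a $\xi$-structure on $g$ gives one on $h^*g$.

\begin{lem}\label{inv}
Let $Q$ be closed, let $h_0,h_1\co Q\to Y$ be homotopic, and let $g_0,g_1$ be bordant proper immersions in $Y$ with $\xi$-structures. If $h_j$ is transverse to $g_j$ for $j=0,1$, then $[h_0^*g_0]=[h_1^*g_1]$ in $\I(Q;\xi)$.
\end{lem}

\begin{proof}
Let $G$ be the bordism. The homotopy gives a level-preserving map $H\co Q\times I\to Y\times I$ equal to $h_j\times1$ near the end $Q\times\{j\}$. It is transverse to $G$ at the ends, and hence near them. Apply (T1) to $Q\times(0,1)\to Y\times(0,1)$ to make it transverse everywhere without changing it near the ends. Then $H^*G$ is the required bordism.
\end{proof}

For an arbitrary map $h$ on a closed manifold we may therefore define $h^*[g]$ by first moving $h$ to be transverse to $g$. By the lemma, moving $g$ instead, as is done in \cite{EG}, gives the same class.

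The \emph{product} of classes in a closed manifold $M$ is $[g]\cup[g']=\triangle^*[g\times g']$, where $\triangle$ is the diagonal map of $M$. When $g$ and $g'$ are transverse it is represented by their fibre product, whose normal bundle is identified by the projection $TM\to\nu(g)\oplus\nu(g')$.

Let $\nu$ be a smooth vector bundle over $M$ with a bundle map to $\zeta$, and let $i$ be its zero section, so that $\nu(i)=\nu$. The \emph{Euler class} is $e=i^*[i]\in\I(M;\zeta)$. It is represented by $s^*i$, the zero set of any section $s$ transverse to $i$.

\section{The Self-Intersection Immersions}

From now on $f\co M^{n-k}\imm N^n$ is a self-transverse immersion of closed manifolds with a $\zeta$-structure, where $k\geq0$, and $\nu=\nu(f)$. We abbreviate $\psi_r(f)$ and $\mu_r(f)$ to $\psi_r$ and $\mu_r$.

\subsection{Constructions}

For a subset $A$ of a fibre $f^{-1}(z)$, put $\nu_A=\bigoplus_{y\in A}\nu_y$ and let $p_A\co T_zN\to\nu_A$ be the natural projection. \emph{Self-transversality} means that every $p_A$ is onto. Define
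\begin{align*}
\Delta_r&=\{A\subset M\mid |A|=r,\ f\text{ is constant on }A\}, & \psi_r(A)&=f(A),\\
\tD_r&=\{(x,A)\mid x\in A\in\Delta_r\}, & \mu_r(x,A)&=x.
\end{align*}
Both sets are free quotients of the set of ordered $r$-tuples of distinct points with a common image. That set is a transverse preimage of the diagonal of $N^r$, and it is closed in $M^r$ because $f$ is locally injective. Thus $\Delta_r$ and $\tD_r$ are closed manifolds of dimension $n-rk$, and forgetting $x$ is a covering $\tD_r\to\Delta_r$.

The map $\psi_r$ is an immersion whose tangent space at $A$ is $\ker p_A$. It follows that $\mu_r$ is an immersion whose tangent space at $(x,A)$ is the kernel of the surjection $p_{A\setminus x}\circ df_x$. So we have identifications
\begin{equation}\label{normal}
\nu(\psi_r)_A=\nu_A\ \text{ by }p_A,\qquad
\nu(\mu_r)_{(x,A)}=\nu_{A\setminus x}\ \text{ by }p_{A\setminus x}\circ df_x .
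\end{equation}

\subsection{Normal structures}

Let $\Sy_r(\zeta)=ES_r\times_{S_r}\zeta^r$, where $S_r$ is the symmetric group and $\Sy_0(\zeta)$ is the zero bundle over a point. Consider a continuous family of $r$-element sets $A\subset M$, parametrised by a manifold. The orderings of these sets form a principal $S_r$-bundle. An equivariant map from it to $ES_r$, together with the given map $\nu\to\zeta$, defines a bundle map from the bundle with fibres $\nu_A$ to $\Sy_r(\zeta)$. By (\ref{normal}) this gives $\psi_r$ its $\Sy_r(\zeta)$-structure and $\mu_r$ its $\Sy_{r-1}(\zeta)$-structure.

The product $e\cup[\mu_r]$ is placed in $\I(M;\Sy_r(\zeta))$ by the map $\zeta\times\Sy_{r-1}(\zeta)\to\Sy_r(\zeta)$ which comes from an $S_{r-1}$-map $ES_{r-1}\to ES_r$. On $\nu_x\oplus\nu_{A\setminus x}=\nu_A$ this again produces a bundle map of the kind just described. Equivariant maps to $ES_r$ are unique up to equivariant homotopy. Hence, to compare two of the structures below, it is enough to compare the identifications of the normal bundle with $\nu_A$.

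\section{Proving the Formula}

\subsection{Proofs}

Let $E$ be the total space of $\nu$ and $i\co M\to E$ the zero section, $i(x)=0_x$. Choose a metric on $N$, and regard $\nu_x$ as the orthogonal complement of $df(T_xM)$. At $0_x$ the exponential map has the invertible derivative
\begin{equation}\label{dF}
T_xM\oplus\nu_x\longrightarrow T_{f(x)}N,\qquad (w,u)\longmapsto df(w)+u,
\end{equation}
so it is a local diffeomorphism on some disc bundle $|v|<\varepsilon$. Precomposing with $v\mapsto\varepsilon v/\sqrt{\varepsilon^2+|v|^2}$ gives a local diffeomorphism $F\co E\to N$ with $Fi=f$ and with the same derivative (\ref{dF}).

\begin{prop}\label{split}
For $r\geq1$ there is a decomposition
\[
F^*\psi_r=(i\mu_r)\sqcup g,
\]
where $g$ is a proper immersion transverse to $i$, and $i^*g=\mu_{r+1}$ as immersions with $\Sy_r(\zeta)$-structure.
\end{prop}

\begin{proof}
The source of $F^*\psi_r$ is the manifold
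\[
P=\{(v,A)\in E\times\Delta_r\mid F(v)=f(A)\},
\]
which has dimension $n-rk$. The map $(x,A)\mapsto(0_x,A)$ is an injective immersion into $P$ of the closed manifold $\tD_r$, which has the same dimension. Its image is therefore open and closed. On this image $F^*\psi_r$ is $i\mu_r$. Let $g$ be the restriction of $F^*\psi_r$ to the complement; it is proper because the complement is closed.

The points of the complement lying over $0_x$ are the pairs $(0_x,A)$ with $f(x)=f(A)$ and $x\notin A$. These correspond to the points $(x,A\cup\{x\})$ of $\tD_{r+1}$. At such a point the map (\ref{pull}) for $i$ and $g$ is $p_A\circ df_x$. By (\ref{normal}) this map is onto and defines the structure of $\mu_{r+1}$.
\end{proof}

\begin{thm}[Eccles and Grant]\label{main}
For every $r\geq1$,
\[
f^*[\psi_r(f)]=[\mu_{r+1}(f)]+e\cup[\mu_r(f)]\quad\text{in }\I(M;\Sy_r(\zeta)).
\]
\end{thm}

\begin{proof}
By (T2), choose a section $s$ of $\nu$ transverse to $i$, $i\mu_r$ and $g$. Then $s$ is homotopic to $i$, while $Fs$ is homotopic to $f$ and transverse to $\psi_r$. Proposition \ref{split} and Lemma \ref{inv} give
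\[
f^*[\psi_r]=[s^*F^*\psi_r]=[s^*g]+[s^*(i\mu_r)],\qquad [s^*g]=[i^*g]=[\mu_{r+1}].
\]
The immersion $s^*(i\mu_r)$ is the restriction of $\mu_r$ to $\{(x,A)\mid s(x)=0_x\}$. This is the fibre product of $\mu_r$ with the zero set $s^*i$, which represents $e$.

It remains to compare normal structures. At a point $(x,A)$ of this fibre product write $ds_x(w)=(w,a(w))$, and put $b=p_{A\setminus x}\circ df_x$ and $\lambda=p_{A\setminus x}|_{\nu_x}$. Consider the maps
\[
(a,\ b+t\lambda a)\co T_xM\longrightarrow\nu_x\oplus\nu_{A\setminus x}=\nu_A,\qquad 0\leq t\leq1.
\]
They differ from one another by automorphisms of $\nu_A$. By (\ref{dF}), the map for $t=1$ is $p_A\circ d(Fs)_x$, the surjection defining the structure which $s^*(i\mu_r)$ inherits from $\psi_r$. So all of them are onto, with the same kernel. For $t=0$ this says that $s^*i$ is transverse to $\mu_r$, and $(a,b)$ defines the product structure. Varying $t$ gives a homotopy between the two structures. Hence $[s^*(i\mu_r)]=e\cup[\mu_r]$.
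\end{proof}

\subsection{Consequences}

Sending an immersion to its dual mod $2$ cohomology class respects sums, pull-backs and products, and takes $e$ to the mod $2$ Euler class of $\nu$. Theorem \ref{herbert} follows, on taking $\zeta=\nu$. The versions in oriented and complex cobordism, integral cohomology and $K$-theory, and the homotopy commutative diagram of Thom spaces, are deduced from Theorem \ref{main} in \cite[\S5]{EG}. Those deductions apply unchanged.

\medskip
\noindent\textbf{Example.} Let $k=0$, so that $f$ is a covering, say with $d$ sheets. Then $E=M$ and $F=f$. Over $x\in M$, Proposition \ref{split} sorts the $r$-element subsets of the fibre through $x$ according to whether they contain $x$. On degrees the theorem is Pascal's rule,
\[
\binom{d}{r}=\binom{d-1}{r}+\binom{d-1}{r-1}.
\]

\begin{thebibliography}{99}

\bibitem{EG} P.~J. Eccles and M.~Grant, \emph{Bordism groups of immersions and classes represented by self-intersections}, arXiv:math/0504152 (April 2005); revised in Algebr. Geom. Topol. \textbf{7} (2007), 1081--1097. Numbering and the description of the proof refer to the 2005 version.

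\bibitem{EG2} P.~J. Eccles and M.~Grant, \emph{Bordism classes represented by multiple point manifolds of immersed manifolds}, Proc. Steklov Inst. Math. \textbf{252} (2006), 47--52.

\bibitem{ES} T.~Ekholm and A.~Sz\H{u}cs, \emph{Geometric formulas for Smale invariants of codimension two immersions}, Topology \textbf{42} (2003), 171--196.

\bibitem{Gr} M.~Grant, \emph{Bordism of Immersions}, Ph.D. thesis, University of Manchester, 2006.

\bibitem{He} R.~J. Herbert, \emph{Multiple points of immersed manifolds}, Mem. Amer. Math. Soc., no.~250 (1981).

\bibitem{Hi} M.~W. Hirsch, \emph{Differential Topology}, Graduate Texts in Mathematics 33, Springer, 1976.

\bibitem{KS} U.~Koschorke and B.~Sanderson, \emph{Self-intersections and higher Hopf invariants}, Topology \textbf{17} (1978), 283--290.

\bibitem{LS} G.~Lippner and A.~Sz\H{u}cs, \emph{A new proof of the Herbert multiple-point formula}, J. Math. Sci. \textbf{146} (2007), 5523--5529.

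\bibitem{Ro} F.~Ronga, \emph{On multiple points of smooth immersions}, Comment. Math. Helv. \textbf{55} (1980), 521--527.

\bibitem{Ta} M.~Tanabe, \emph{Thom polynomials relative to prescribed maps around the boundary}, arXiv:2603.15010 (2026).

\bibitem{Vo} P.~Vogel, \emph{Cobordisme d'immersions}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974), 317--357.

\end{thebibliography}

\end{document}
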